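# A short proof that the diffusive Nicholson equation has non-monotone, non-oscillating wavefronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chladná, Hasík, Kopfová, Nábělková and Trofimchuk proved that the diffusive Nicholson equation has wavefronts that are non-monotone but eventually monotone. We give a short, self-contained proof of their theorem, using one contraction and one elementary comparison lemma. The conclusion is stronger: the fronts have exactly one critical point. The same lemma also yields their spectral criterion for eventual monotonicity.

## 1. Introduction

Let $p>1$ and $\tau>0$, and consider
$$u_t=u_{xx}-u+f(u(t-\tau,x)),\qquad f(u)=pue^{-u}.$$
The positive equilibrium is $\kappa=\ln p$. Put $P=\kappa-1=-f'(\kappa)$. We write a wave of speed $c>0$ as $u=\phi(t+x/c)$, so the profile $\phi_c$ of [1] is $\phi_c(s)=\phi(s/c)$. The profile equation is
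$$L\phi(t)=-f(\phi(t-\tau)),\qquad Ly:=\varepsilon y''-y'-y,\qquad \varepsilon=c^{-2}. \tag{1}$$
A *wavefront* is a positive solution of (1) with $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$.

Let $\mu_0>0$ be the zero of the increasing function $\chi(z)=1+z-pe^{-z\tau}$, and put $q_0=pe^{-2\mu_0\tau}/\chi(2\mu_0)>0$. Define
$$\zeta=(1-q_0)e^{-\tau}+p\int_{-\tau}^0e^s(\xi-q_0\xi^2)e^{-\xi}\,ds,\qquad \xi=e^{\mu_0s}. \tag{2}$$
This is the constant $\zeta$ of [1], where $\bar q_2=-q_0$. Taking $\xi$ as the integration variable gives the expression there in incomplete gamma functions.

**Theorem A.** *Suppose that $e^2<p<\exp(1+e^{-1-\tau}/\tau)$ and $\zeta>\ln p$. Then there is $\hat c(\tau,p)>0$ such that for every $c\ge\hat c$ there are a wavefront $\phi$ of speed $c$ and a point $M$ with*
$$\phi'>0\ \text{ on }(-\infty,M),\qquad \phi'<0\ \text{ on }(M,\infty),\qquad \phi(M)>\zeta>\ln p.$$
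*In particular, $\phi$ is non-monotone and is eventually monotone at $\pm\infty$.*

**Theorem B.** *Let $p>1$ and $\tau,c>0$. A wavefront of speed $c$ is eventually monotone at $+\infty$ if and only if $\chi_+(z)=z^2-cz-1-Pe^{-zc\tau}$ has a negative zero. In that case the wavefront has at most one critical point.*

### Previous results

Apart from the count of critical points and the strictness of $\phi(M)>\zeta$, Theorem A is the main theorem of [1], and Theorem B is the second result of that paper. Theorem A answered a question of Gomez and Trofimchuk [2]. Its hypotheses hold, for example, for $\tau=0.07$ and $p=365$ [1]. Fronts of this kind had been found earlier for a piecewise linear birth function [3] and for a food-limited model [4]. Monotonicity of the leading edge and the "only if" part of Theorem B go back to [5]. For $p\le e^2$, see [2] and its references.

To my knowledge, the proof in [1] is the only existing proof of its main theorem. It expands the heteroclinic solution of the equation without diffusion in a Dirichlet series and invokes a global stability theorem. It passes to $\varepsilon>0$ by the singular perturbation theory of Faria and Trofimchuk. It then excludes oscillation using the Mallet-Paret–Sell discrete Lyapunov functional, a new theorem on superexponentially decaying solutions, and the location of the complex characteristic roots. The proof of the criterion also needs a Schwarzian derivative stability result and a long elementary inequality.

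### What is new

None of these tools is used here. Theorem A is proved in Sections 2–4 from Banach's fixed point theorem and calculus. Section 5, which is not needed for Theorem A, proves Theorem B. Neither proof quotes any result on delay equations or travelling waves.

The main observation is that for $p\ge e^2$ the function $f$ is convex on $[\kappa,\infty)$. Above the equilibrium, the feedback is therefore no stronger than its linearization. If the linearization has a negative root, a front that has overshot $\kappa$ can never cross it again. This gives the one-maximum shape, which appears to be new. It also answers a question left open in [1]; see the final remark.

Several ingredients are borrowed. The two-term exponential bounds and the constant $\zeta$ come from [1], where they are used for $\varepsilon=0$. Contraction in an exponentially weighted norm is a classical device for wave equations; see [6]. Monotonicity of $e^{\lambda t}y(t)$ is the exponential ordering of Smith and Thieme [7]. It was obtained for derivatives of monotone fronts, by another method, in [8]. The logarithmic derivative arguments in Section 5 are of a standard type; compare [9, 10].

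## 2. The operator $L$

Write $y^\pm=\max(\pm y,0)$. Let $-a<0<b$ be the zeros of $Q(z)=1+z-\varepsilon z^2$. Then $a<1$ and $a<b$. The Green function of $-L$ is
$$K(t)=(1+4\varepsilon)^{-1/2}\min(e^{-at},e^{bt}).$$
That is, for bounded continuous $g$, the only bounded solution of $Lw=-g$ is $K*g$. So the bounded solutions of (1) are those of
$$\phi=K*f(\phi(\cdot-\tau)). \tag{3}$$
We use three elementary facts.

**(F1)** $K*e^{zt}=e^{zt}/Q(z)$ for $-a<z<b$, by direct integration. In particular, $\int K=1$.

**(F2)** If $g\ge0$ and $w=K*g$ is finite and differentiable, then $|w'|\le bw$. This holds because $K(t+s)\le e^{b|s|}K(t)$.

**(F3)** If $y(0)=0$, $y'(0)\ge0$ and $Ly>0$ on $(0,T)$, then $y$ is strictly increasing on $[0,T]$. Indeed, $G(t)=(e^{bt}-e^{-at})/(a+b)$ satisfies $G(0)=0$ and $G'>0$, and variation of constants gives
$$y'(t)=y'(0)G'(t)+\varepsilon^{-1}\int_0^tG'(t-s)\,Ly(s)\,ds.$$

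## 3. Construction of a high wave

**Proposition 1.** *Let $p>1$. For all small $\varepsilon>0$, equation (1) has a bounded positive solution with $\phi(-\infty)=0$, $\phi'>0$ near $-\infty$, and $\phi(\tau)>\zeta$.*

*Proof.* By the implicit function theorem, for small $\varepsilon$ the equation $Q(\mu)=pe^{-\mu\tau}$ has a positive root $\mu$ that tends to $\mu_0$ as $\varepsilon\to0$. Since $\chi(2\mu_0)>0$, we also have $Q(2\mu)>pe^{-2\mu\tau}$ for small $\varepsilon$. In particular, $2\mu<b$. Put
$$k=\frac{pe^{-2\mu\tau}}{Q(2\mu)}\in(0,1),\qquad q=\frac{k}{1-k},\qquad E(t)=e^{\mu t}.$$
Then $k(1+q)=q$, and $q\to q_0$ as $\varepsilon\to0$. By (F1), the positive linear operator $Sg=pK*g(\cdot-\tau)$ satisfies
$$SE=E,\qquad S(E^2)=kE^2.$$

*Existence.* The set
$$X=\{\phi\in C(\mathbb R):\ (E-qE^2)^+\le\phi\le E\}$$
is complete for the metric $\sup|\phi-\psi|/E^2$. For $\phi\in X$ we have $\phi e^{-\phi}\ge0$ and
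$$E\ge\phi e^{-\phi}\ge\phi-\phi^2\ge E-(1+q)E^2.$$
Applying $S$ shows that $\phi\mapsto S(\phi e^{-\phi})$ maps $X$ into itself. Since $|(ue^{-u})'|\le1$ for $u\ge0$, this map is a contraction with constant $k$.

Its fixed point $\phi$ satisfies (3) and is not identically zero. Hence $0<\phi\le\max f$, and $\phi$ solves (1). Also $\phi(-\infty)=0$, because $\phi\le E$. Applying (F2) to $E-\phi=S(E-\phi e^{-\phi})$ gives $|\mu E-\phi'|\le bqE^2$. So $\phi'>0$ near $-\infty$.

*Height.* From (3), $a<1$ and $\phi\in X$,
$$\phi(\tau)=\int_{\mathbb R}K(-s)f(\phi(s))\,ds\ge\frac p{\sqrt{1+4\varepsilon}}\int_{-\infty}^0e^s(E-qE^2)^+e^{-E}\,ds.$$
Put $\xi=e^{\mu_0s}$ and $v=\xi-q_0\xi^2$. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\phi(\tau)\ge p\int_{-\infty}^0e^sv^+e^{-\xi}\,ds.$$
The interval $[-\tau,0]$ contributes at least the second term of (2). Since $v\le v^+<\xi$, we have $v^+e^{-\xi}\ge v^+(1-\xi)>v-\xi^2$. So $(-\infty,-\tau]$ contributes strictly more than
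$$p\int_{-\infty}^{-\tau}e^s\bigl(\xi-(1+q_0)\xi^2\bigr)ds=e^{-\tau}\left(\frac{pe^{-\mu_0\tau}}{1+\mu_0}-(1+q_0)\frac{pe^{-2\mu_0\tau}}{1+2\mu_0}\right)=(1-q_0)e^{-\tau}.$$
Therefore $\liminf_{\varepsilon\to0}\phi(\tau)>\zeta$. ∎

## 4. The shape of the wave

The relevant hypothesis is that some $\lambda>0$ satisfies
$$\varepsilon\lambda^2+\lambda-1\ge Pe^{\lambda\tau},\qquad\text{that is,}\qquad Le^{-\lambda t}\ge Pe^{-\lambda(t-\tau)}. \tag{H}$$

**Lemma 2.** *Let $P\ge0$ and $\lambda>0$ be any numbers satisfying (H). Let $y\in C^2(\mathbb R)$ be bounded, put $Y(t)=e^{\lambda t}y(t)$, and let $T\in\mathbb R$. Suppose that*

(i) *$Y(T)\ge0$, and $Y\le Y(T)$ on $[T-\tau,T]$;*

(ii) *$Ly(t)\le Py^+(t-\tau)+\max_{[T,t]}y^-$ for all $t>T$.*

*Then $Y$ is nondecreasing on $[T,\infty)$.*

*Proof.* Replacing $y$ by $y+\delta$ with $\delta>0$ preserves (i). It also preserves (ii), since $L(y+\delta)=Ly-\delta$ and $y^--\delta\le(y+\delta)^-$. As we can let $\delta\to0$ at the end, we may assume that $y(T)>0$.

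Suppose the conclusion fails. Then there is $t_1>T$ such that $y\ge0$ on $[T,t_1]$ and $Y(t_1)<A:=\max_{[T,t_1]}Y$. (If $y$ has a zero after $T$, take the first one.) The function
$$D(t)=Ae^{-\lambda t}-y(t)$$
is nonnegative on $[T-\tau,t_1]$, vanishes somewhere in $[T,t_1)$, and is positive at $t_1$. So $D'(t_0)>0$ for some $t_0\in(T,t_1)$.

Let $[t_0,t_2)$ be the maximal interval starting at $t_0$ on which $D'>0$, and let $t$ belong to it. Then $D\ge0$ on $[T-\tau,t]$, so
$$y^+(t-\tau)\le Ae^{-\lambda(t-\tau)}.$$
Moreover, $y^-=0$ on $[T,t_0]$, and $y^-\le D\le D(t)$ on $[t_0,t]$. Hence (H) and (ii) give $LD(t)\ge-D(t)$, that is,
$$\varepsilon D''(t)\ge D'(t)>0. \tag{4}$$
Thus $D'$ increases on $[t_0,t_2)$. It follows that $t_2=\infty$ and $D(t)\to\infty$, which contradicts the boundedness of $y$. ∎

We apply the lemma twice, first to $\phi$ minus a constant and then to $-\phi'$.

**Proposition 3.** *Let $p\ge e^2$ and assume (H). Let $\phi$ be a bounded positive solution of (1) with $\phi'>0$ near $-\infty$. Then either $\phi'>0$ on $\mathbb R$, or there is $M$ such that $\phi'>0$ on $(-\infty,M)$ and $\phi'<0$ on $(M,\infty)$. In both cases $\phi(+\infty)=\kappa$.*

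*Proof.* We have $f'>0$ on $[0,1)$, $f'<0$ on $(1,\infty)$, and $f(u)\ge u$ on $[0,\kappa]$. Since $f''(u)=p(u-2)e^{-u}$ and $\kappa\ge2$, we also have
$$-P\le f'<0\quad\text{on }[\kappa,\infty). \tag{5}$$

Suppose that $\phi'$ has a zero. Translate so that the first one is $0$, and put $h=\phi(0)$. Then $\phi''(0)\le0$, so (1) gives $f(\phi(-\tau))\ge h$. Below, $u$ stands for $\phi(t-\tau)$.

*Step 1: $\phi>\kappa$ on $[0,\infty)$.* Put $\ell=\min(h,\kappa)$ and $y=\phi-\ell$, so that $Ly(t)=\ell-f(u)$. Condition (i) holds with $T=0$, because $y$ increases on $[-\tau,0]$ and $y(0)\ge0$. To check (ii) for $t>0$, we distinguish three cases.

- Let $u\ge\ell$. If $u\le\kappa$, then $f(u)\ge u\ge\ell$. If $u>\kappa$, then $f(u)\ge\kappa-P(u-\kappa)\ge\ell-P(u-\ell)$ by (5). Either way, $Ly(t)\le Py^+(t-\tau)$.
- Let $u<\ell$ and $t\ge\tau$. Then $Ly(t)\le\ell-u=y^-(t-\tau)\le\max_{[0,t]}y^-$.
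- Let $u<\ell$ and $0<t<\tau$. Then $\phi(-\tau)<u<\ell$, and $f\ge\ell$ at both $\phi(-\tau)$ and $\ell$. Since $f$ is strictly unimodal, $f(u)>\ell$. So $Ly(t)<0$.

Lemma 2 now gives
$$y(t)\ge(h-\ell)e^{-\lambda t}\qquad(t\ge0). \tag{6}$$
If $h\le\kappa$, then $\ell=h$ and $y(0)=y'(0)=0$, and the third case applies throughout $(0,\tau)$. Then (F3), applied to $-y$, gives $y(\tau)<0$, contrary to (6). Hence $h>\kappa=\ell$, and (6) proves the claim.

*Step 2: $\phi'<0$ on $(0,\infty)$.* Now put $y=-\phi'$. This function is bounded by (F2), and differentiating (1) gives
$$Ly(t)=-f'(u)\,y(t-\tau). \tag{7}$$
Let $T$ be the least $t\ge0$ with $\phi(t-\tau)\ge1$. Then $T<\tau$, since $h>1$.

On $(0,T)$ we have $Ly>0$ by (7). Also $y(0)=0$ and $y'(0)\ge0$. By (F3), $y$ increases on $[0,T]$. Since $y<0$ on $(-\infty,0)$, condition (i) holds at $T$, including when $T=0$.

For $T<t\le\tau$ we have $u\ge1$ and $y(t-\tau)\le0$, so $Ly(t)\le0$. For $t>\tau$ we have $u>\kappa$ by Step 1, so $Ly(t)\le Py^+(t-\tau)$ by (5). Thus (ii) holds.

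By Lemma 2, $e^{\lambda t}y$ is nondecreasing on $[T,\infty)$, and hence on $[0,\infty)$. If $y(t_1)=0$ for some $t_1>0$, then $y\equiv0$ on $[0,t_1]$. This is impossible, because the right side of (7) vanishes at most once in $(0,\tau)$. So $y>0$ on $(0,\infty)$.

*Step 3: the limit.* Whether or not $\phi'$ has a zero, $\phi$ has a positive limit at $+\infty$. By dominated convergence in (3), this limit is a fixed point of $f$. So it equals $\kappa$. ∎

**Proof of Theorem A.** The upper bound on $p$ says that $Pe^{1+\tau}<1/\tau$. Hence (H) holds with $\lambda=1+1/\tau$ for every $\varepsilon>0$. For all large $c$, take the solution $\phi$ from Proposition 1. By Proposition 3 it is a wavefront. Since $\phi(\tau)>\zeta>\kappa=\phi(+\infty)$, it is not increasing. So the second alternative of Proposition 3 holds, and $\phi(M)\ge\phi(\tau)>\zeta$. ∎

## 5. Proof of Theorem B

We have $\chi_+(-\lambda/c)=\varepsilon\lambda^2+\lambda-1-Pe^{\lambda\tau}$ and $\chi_+(0)=-\kappa<0$. So $\chi_+$ has a negative zero if and only if (H) holds for some $\lambda>0$. Let $\phi$ be any wavefront.

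**The leading edge.** We first show that $\phi'>0$ near $-\infty$. By (F2), $|\phi'/\phi|\le b$. Let $r=\liminf_{t\to-\infty}\phi'/\phi$, and choose $t_n\to-\infty$ along which $\phi'/\phi\to r$. The functions $\psi_n=\phi(t_n+\cdot)/\phi(t_n)$ satisfy $e^{-b|t|}\le\psi_n\le e^{b|t|}$ and $|\psi_n'|\le b\psi_n$. By (1) and the Arzelà–Ascoli theorem, a subsequence converges in $C^2_{\rm loc}$ to a positive solution of
$$L\psi=-p\psi(\cdot-\tau).$$
The function $w=\psi'-r\psi$ solves the same equation, and satisfies $w\ge0$ and $w(0)=0$. Thus $Lw\le0$, and the strong maximum principle gives $w\equiv0$. Hence $\psi=e^{rt}$ and $Q(r)=pe^{-r\tau}$. For $r\le0$ we would have $Q(r)\le1<pe^{-r\tau}$. So $r>0$, which proves the claim.

**Sufficiency.** Assume (H). For $p\ge e^2$, Proposition 3 applies. For $p<e^2$, we first show that $\phi\le\kappa$.

- Let $p\le e$, and put $m=\sup\phi$. By (3), $m\le\sup f(\phi)\le p/e\le1$. Since $f$ increases on $[0,1]$, this gives $m\le f(m)$, so $m\le\kappa$.
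- Let $e<p<e^2$. Then $f$ is concave on $[0,\kappa]$ and decreasing on $[\kappa,\infty)$, so $f(u)-\kappa\le P(\kappa-u)^+$ for $u\ge0$. Hence $y=\kappa-\phi$ satisfies $Ly(t)\le Py^+(t-\tau)$ on $\mathbb R$. Since $y\to\kappa$ and $y'\to0$ at $-\infty$, the function $e^{\lambda t}y$ is positive and increasing there. Lemma 2 gives $y>0$ on $\mathbb R$.

When $\phi\le\kappa$, the case $u>\kappa$ does not occur in Step 1 of Proposition 3. That step therefore works without (5), using Lemma 2 with $0$ in place of $P$ and with $\lambda=1$. It shows that $\phi$ would exceed $\kappa$ at a first critical point. So $\phi'>0$ on $\mathbb R$.

**Necessity.** If $P\le0$, then (H) holds with $\lambda=1$. So let $P>0$, and let $\phi$ be eventually monotone at $+\infty$.

The profile cannot equal $\kappa$ on a half-line $[t_1,\infty)$. Otherwise (1) would give $f(\phi)=\kappa$ on $[t_1-\tau,\infty)$, so $\phi=\kappa$ there by continuity, and by induction $\phi\equiv\kappa$. Hence $y=|\phi-\kappa|$ is positive and nonincreasing for large $t$, and
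$$Ly(t)=(P+o(1))\,y(t-\tau)\qquad(t\to\infty). \tag{8}$$
Put $\sigma=\tau/3$. For large $t$ we have $\varepsilon y''-y'\ge\frac P2y(t-\tau)$. Integrating twice over $[t,t+\sigma]$ gives, successively,
$$y(t)-\varepsilon y'(t)\ge\tfrac P2\sigma\,y(t-2\sigma),\qquad(\sigma+\varepsilon)\,y(t)\ge\tfrac P2\sigma^2y(t-\sigma).$$
So $\rho=-y'/y\ge0$ has bounded integrals over $[t-\sigma,t]$, and $\lambda=\liminf_{t\to\infty}\rho$ is finite.

Choose $t_n\to\infty$ with $\rho(t_n)\to\lambda$ and $\rho'(t_n)\to0$. (Use the mean value theorem if $\rho$ converges, and local minima otherwise.) Dividing (8) by $y$ gives
$$\varepsilon(\rho^2-\rho')+\rho-1=(P+o(1))\exp\int_{t-\tau}^t\rho(s)\,ds.$$
Along $t_n$ this yields $\varepsilon\lambda^2+\lambda-1\ge Pe^{\lambda\tau}$, which forces $\lambda>0$. This is (H). ∎

## 6. A remark on the equation without diffusion

Let $p>e^2$ and $P\tau e^{1+\tau}<1$. Let $\phi$ be the positive heteroclinic solution of (1) with $\varepsilon=0$; it has $\phi'>0$ near $-\infty$ [1]. It is asked in [1, §2.1] whether $\phi$ can meet the level $\ln p$ more than once. It cannot.

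Indeed, (H) holds with $\lambda=1+1/\tau$, and Lemma 2 remains true for $\varepsilon=0$, since (4) is then already a contradiction. In Proposition 3, the boundedness of $\phi'$ follows from the equation, and (F3) is not needed. At a first critical point $0$ we have
$$0\ge\phi''(0)=f'(\phi(-\tau))\,\phi'(-\tau),$$
so $\phi(-\tau)\ge1$. This gives $T=0$ in Step 2. It also gives $h=f(\phi(-\tau))>f(h)$, that is, $h>\kappa$. The rest of Steps 1 and 2 is unchanged. So $\phi$ either increases on all of $\mathbb R$, or increases to a single maximum and then decreases while staying above $\ln p$.
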